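\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cc}{\mathcal C}
\newcommand{\cf}{\mathcal F}
\newcommand{\cg}{\mathcal G}
\newcommand{\e}{\mathrm e}
\newcommand{\kl}[2]{D(#1\,\|\,#2)}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short proof for Kullback-Leibler aggregation]
{A short proof of the exponential bounds for Kullback-Leibler aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Butucea, Delmas, Dutfoy and Fischer proved sharp oracle inequalities in
deviation, for the Kullback-Leibler loss, for two procedures which average
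the logarithms of given estimators $f_1,\ldots,f_N$. One procedure applies to
probability densities, the other to spectral densities of stationary Gaussian
sequences. We give a short self-contained proof of both inequalities, for the
same procedures and with smaller constants. One directional derivative of the
criterion and one use of Jensen's inequality on the real line replace the
strong concavity argument. For a probability density $f$, the only
quantitative assumption left is $f\leq Mf_k$ for all $k$, and the remainder
term is $2M(\log(N)+x)/n$.
\end{abstract}

\maketitle

\section{Introduction}

In model selection aggregation, a problem which goes back to
\cite{nemirovski}, one observes a sample $X=(X_1,\ldots,X_n)$ whose law depends
on an unknown function $f$. One wants to do almost as well as the best of $N$
deterministic candidates $f_1,\ldots,f_N$. Here the loss is the generalized
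Kullback-Leibler divergence:
\[
\kl{p}{q}=\int p\log(p/q)-\int p+\int q .
\]
The goal is an estimator $\hat f$ such that for every $x>0$, with probability
greater than $1-\e^{-x}$:
\begin{equation}\label{eq:oracle}
\kl{f}{\hat f}\leq \min_{1\leq k\leq N}\kl{f}{f_k}
+\frac{\beta(\log(N)+x)}{n}+\frac{\alpha}{n}\cdot
\end{equation}

For density estimation, the rate $\log(N)/n$ was reached in expectation by
progressive mixtures, see \cite{catoni,yang}. Such mixtures can be suboptimal
in deviation, as shown for regression in \cite{audibert}. A remedy is to
penalize the empirical risk on the simplex. This method, called
$Q$-aggregation, is studied for regression in \cite{rigollet,dai,lecue,mourtada}
and for densities under the $L^2$ loss in \cite{bellec}. All these analyses
rest on the strong convexity of the risk.

For the Kullback-Leibler loss, Butucea, Delmas, Dutfoy and Fischer \cite{bddf}
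apply the same kind of penalty to convex combinations of the logarithms of the
$f_k$. They prove \eqref{eq:oracle} for probability densities (their Theorem
3.6) and for spectral densities (their Theorem 3.10); we use the numbering of
the January 2016 arXiv version throughout. We know of no other proof of these
two theorems. For i.i.d.\ data, later work uses different estimators. The
sequential procedure of \cite{hoeven} has a better, logarithmic, dependence on
the bound on the ratios $f_j/f_k$, and \cite{compton} treats unbounded ratios.
Neither result covers the procedures of \cite{bddf} or the spectral model.

We reprove both theorems of \cite{bddf}, for the same estimators and the same
classes of functions. The parameters $L$ and $K$ bound the logarithms of $f$
and of the $f_k$, in a sense recalled in Section \ref{sec:app}. The constants
compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
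\begin{tabular}{l|c|c}
 & in \cite{bddf} & here\\ \hline
probability density, $\beta$ (with $\alpha=0$)
 & $2\e^{6K+2L}+4K/3$ & $2\e^{2K+L}$\\
spectral density, $\beta$
 & $4(K\e^L+\e^{2L+3K})$ & $4(K\e^L+\e^{2L+K})$
\end{tabular}
\end{center}
In the spectral case our $\alpha$ is explicit and is at most half of theirs.
The matching lower bounds are separate results of \cite{bddf}, which we
neither use nor revisit.

The proof in \cite{bddf} follows \cite{bellec}. For each procedure, it shows
that the criterion is strongly concave around its maximizer, bounds the
divergence from below by an $L^2$ norm with an inequality of \cite{barron},
and applies a bias-variance identity for that norm. It then quotes a
concentration inequality. The spectral case also needs a proof, in three cases
according to the smoothness index, that periodic Sobolev spaces are stable
under exponentiation.

We keep the outline common to these works: the excess loss is bounded by a
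maximum of $N$ random variables, and a union bound concludes. The new
ingredient is Lemma \ref{lem:real}, an inequality between real numbers. It
turns the first order condition at the maximizer directly into this bound, for
both procedures at once. No norm and no curvature constant appear. The negative
term it produces is not quadratic (such terms also occur in \cite{vijaykumar},
for a different estimator). It has exactly the form needed to bound the Laplace
transform of $\log(f_k/f_j)$, so the density theorem follows in one line,
without Bernstein's inequality. In the spectral case, we bound the whole bias
of the periodogram by a single sum, which involves only the Sobolev index
$1/2$. At that index, stability under exponentiation is immediate. Only
textbook facts are used without proof.

Section \ref{sec:not} fixes the notation. Section \ref{sec:proc} recalls the
two procedures and proves the general bound, and Section \ref{sec:app} deduces
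the two theorems. The Appendix proves the classical facts on Toeplitz matrices
and Sobolev norms that the spectral case requires.

\section{Notations}\label{sec:not}

Fix a probability density $h$ on $\R^d$. Let $\cg$ be the set of functions
$f=\e^{g_f}h$ with $g_f$ bounded and measurable. The target $f$ and the
candidates $f_1,\ldots,f_N$ belong to $\cg$. We write $g=g_f$, $g_k=g_{f_k}$
and $m_k=\int f_k$, and we let $k^*$ be an index minimizing $\kl{f}{f_k}$.

The data enter through a finite measure $I_n$ on $\R^d$, which will be the
empirical measure or the periodogram. We identify an integrable function with
the measure of which it is the density, and write $\sca{u}{Q}=\int u\,dQ$. The
simplex of probability vectors of $\R^N$ is denoted by $\Lambda^+$, and its
vertices by $e_1,\ldots,e_N$. For $\lambda\in\Lambda^+$, we set:
\[
g_\lambda=\sum_{k=1}^N\lambda_kg_k\quad\text{and}\quad
m_\lambda=\int\e^{g_\lambda}h .
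\]
Finally, let $\varphi(u)=\e^u-1-u\geq0$ and, for $1\leq k\leq N$:
\[
\ell_k=g_k-g_{k^*},\qquad
\Delta_k=\int\min(f_k,f_{k^*})\,\varphi(|\ell_k|),\qquad
V_k=\sca{\ell_k}{I_n-f}-\frac{\Delta_k}{2}\cdot
\]

\section{Convex aggregation for the Kullback-Leibler divergence}

\subsection{Aggregation procedures}\label{sec:proc}

The first procedure is used when $f,f_1,\ldots,f_N$ are probability densities.
It is given by:
\[
f^D_\lambda=\frac{\e^{g_\lambda}h}{m_\lambda},\qquad
H^D_n(\lambda)=\sca{g_\lambda}{I_n}-\frac12\log(m_\lambda).
\]
The second one puts no constraint on the total masses:
\[
f^S_\lambda=\e^{g_\lambda}h,\qquad
H^S_n(\lambda)=\sca{g_\lambda}{I_n}-\frac12m_\lambda
-\frac12\sum_{k=1}^N\lambda_km_k .
\]
Both criteria are smooth, so they attain their maximum on $\Lambda^+$. The
aggregate $\hat f^D$ (resp.\ $\hat f^S$) is $f^D_{\hat\lambda}$ (resp.\
$f^S_{\hat\lambda}$), where $\hat\lambda$ maximizes $H_n^D$ (resp.\ $H_n^S$).

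\begin{rem}
These are the estimators of \cite{bddf}. There the criteria are written as
penalized likelihoods, the first one with $I_n$ of mass one:
\[
\sca{g_\lambda}{I_n}-\log(m_\lambda)
-\frac12\sum_k\lambda_k\kl{f^D_\lambda}{f_k}
\quad\text{and}\quad
\sca{g_\lambda}{I_n}-m_\lambda-\frac12\sum_k\lambda_k\kl{f^S_\lambda}{f_k}.
\]
By the definition of the divergence, the two sums equal $-\log(m_\lambda)$ and
$\sum_k\lambda_km_k-m_\lambda$, which gives $H_n^D$ and $H_n^S$. Our bounds
hold for all maximizers simultaneously. So we do not need the linear
independence assumed in \cite{bddf}.
\end{rem}

\begin{lem}\label{lem:real}
Let $\chi(v)=(v-2)\e^v+v+2$. For $\lambda\in\Lambda^+$ and real numbers
$u_1,\ldots,u_N,v$ such that $v\geq\sum_k\lambda_ku_k$, we have:
\[
\chi(v)+\sum_{k=1}^N\lambda_k\varphi(u_k)
\geq\sum_{k=1}^N\lambda_k\min(1,\e^{u_k})\,\varphi(|u_k|).
\]
\end{lem}

\begin{proof}
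Since $\chi'(u)=\e^u\varphi(-u)\geq0$ and $\chi''(u)=u\e^u$, the function
$\chi$ is non-decreasing on $\R$ and concave on $(-\infty,0]$. Hence:
\[
\chi(v)\geq\chi\Big(\sum_k\lambda_k\min(u_k,0)\Big)
\geq\sum_k\lambda_k\,\chi\big(\min(u_k,0)\big).
\]
To conclude, note that $\chi(\min(u,0))+\varphi(u)$ equals $\varphi(u)$ for
$u\geq0$ and $\e^u\varphi(-u)$ for $u\leq0$.
\end{proof}

\begin{prop}\label{prop:gen}
Let $\hat f$ be $\hat f^D$ or $\hat f^S$. For every value of the sample, we
have:
\begin{equation}\label{eq:max}
\kl{f}{\hat f}-\kl{f}{f_{k^*}}\leq\max_{1\leq k\leq N}V_k .
\end{equation}
Suppose moreover that for some $\beta>0$ and $\alpha\geq0$:
\begin{equation}\label{eq:laplace}
\E\big[\e^{nV_k/\beta}\big]\leq\e^{\alpha/\beta}
\quad\text{for all }1\leq k\leq N.
\end{equation}
Then for every $x>0$, inequality \eqref{eq:oracle} holds with probability
greater than $1-\e^{-x}$.
\end{prop}

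\begin{proof}
Set $\ell=\sum_k\hat\lambda_k\ell_k$. Then $\hat f=\e^vf_{k^*}$ with
$v=\ell+c$, where the constant $c$ is $0$ for $\hat f^S$ and
$-\log(m_{\hat\lambda})$ for $\hat f^D$. In the latter case,
$m_{\hat\lambda}\leq\sum_k\hat\lambda_km_k=1$ by convexity of the exponential,
and $f$, $\hat f$, $f_{k^*}$ all have mass one. Thus in both cases:
\begin{equation}\label{eq:c}
c\geq0\quad\text{and}\quad\sca{c}{f}=\sca{c}{\hat f}=\sca{c}{f_{k^*}}.
\end{equation}
The derivative of the criterion at $\hat\lambda$ in the direction
$e_{k^*}-\hat\lambda$ is non-positive. For both procedures this reads as
follows, the sum being zero for $\hat f^D$:
\begin{equation}\label{eq:first}
2\sca{\ell}{I_n}\geq\sca{\ell}{\hat f}+\sum_k\hat\lambda_k\int(f_k-f_{k^*}).
\end{equation}
The left hand side of \eqref{eq:max} is
$R=\int(\hat f-f_{k^*})-\sca{\ell+c}{f}$. We get:
\begin{align*}
2\sca{\ell}{I_n-f}-2R
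&=2\sca{\ell}{I_n}+2\sca{c}{f}-2\int(\hat f-f_{k^*})\\
&\geq\int f_{k^*}\Big(v\e^v+c-2(\e^v-1)
 +\sum_k\hat\lambda_k(\e^{\ell_k}-1)\Big)\\
&=\int f_{k^*}\Big(\chi(v)+\sum_k\hat\lambda_k\varphi(\ell_k)\Big)\\
&\geq\sum_k\hat\lambda_k\Delta_k .
\end{align*}
The second line uses \eqref{eq:first} and \eqref{eq:c}. The third uses
$c=v-\sum_k\hat\lambda_k\ell_k$. The last is Lemma \ref{lem:real}, applied
pointwise, which is allowed because $c\geq0$. Hence
$R\leq\sum_k\hat\lambda_kV_k$, and \eqref{eq:max} follows.

Now let $t=(\beta(\log(N)+x)+\alpha)/n$. Under \eqref{eq:laplace}, Markov's
inequality gives $\P(V_k>t)\leq\e^{-x}/N$. As $V_{k^*}=0$, a union bound over
the other $N-1$ indices yields $\P(\max_kV_k>t)<\e^{-x}$.
\end{proof}

\begin{rem}
We have $\int f_{k^*}\varphi(\ell_k)=\kl{f_{k^*}}{f_k}$ and
$\int f_{k^*}\chi(v)=\kl{\hat f}{f_{k^*}}-\kl{f_{k^*}}{\hat f}$. So $\chi$
measures the asymmetry of the divergence, and the corresponding term vanishes
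for a quadratic loss. Lemma \ref{lem:real} says that the whole cost of this
asymmetry is to replace $\kl{f_{k^*}}{f_k}$ by
$\Delta_k=\kl{\min(f_k,f_{k^*})}{\max(f_k,f_{k^*})}$.
\end{rem}

\subsection{Applications}\label{sec:app}

It remains to check \eqref{eq:laplace} in each model.

\subsubsection{Probability density estimation}

Here $X_1,\ldots,X_n$ are i.i.d.\ with density $f$, and
$I_n=n^{-1}\sum_{i=1}^n\delta_{X_i}$. As in \cite{bddf}, let $\cf^D(L)$ be the
set of probability densities $f\in\cg$ whose centered logarithm
$t_f=g_f-\int g_fh$ satisfies $\norm{t_f}_\infty\leq L$.

\begin{theo}\label{theo:density}
Let $f,f_1,\ldots,f_N\in\cg$ be probability densities such that $f\leq Mf_k$
for all $k$. Then for every $x>0$, with probability greater than $1-\e^{-x}$:
\[
\kl{f}{\hat f^D}-\kl{f}{f_{k^*}}\leq\frac{2M(\log(N)+x)}{n}\cdot
\]
If $f\in\cf^D(L)$ and $f_1,\ldots,f_N\in\cf^D(K)$, one can take
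$M=\e^{2K+L}$.
\end{theo}

\begin{proof}
Integrating $f\leq Mf_k$ gives $M\geq1$, so $\theta=1/(2M)$ is less than $1$.
Comparing power series gives $\varphi(\theta u)\leq\theta^2\varphi(|u|)$, as in
the usual proof of Bennett's inequality. Since $f\leq M\min(f_k,f_{k^*})$, we
obtain:
\[
\E\big[\e^{\theta\ell_k(X_1)}\big]
=1+\theta\sca{\ell_k}{f}+\sca{\varphi(\theta\ell_k)}{f}
\leq\exp\big(\theta\sca{\ell_k}{f}+\theta^2M\Delta_k\big).
\]
As $\theta^2M=\theta/2$, independence gives $\E[\e^{n\theta V_k}]\leq1$. This
is \eqref{eq:laplace} with $\beta=2M$ and $\alpha=0$, and Proposition
\ref{prop:gen} applies.

If $f\in\cf^D(L)$, then $f=\e^{t_f}h/\int\e^{t_f}h$. The denominator is at
least $1$ by Jensen's inequality, and at most $\e^L$. So
$\e^{-2L}h\leq f\leq\e^Lh$. In the same way $f_k\geq\e^{-2K}h$ for
$f_k\in\cf^D(K)$, which proves the last assertion.
\end{proof}

Since $2\e^{2K+L}\leq2\e^{6K+2L}+4K/3$, this contains Theorem 3.6 of
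\cite{bddf}.

\subsubsection{Spectral density estimation}

Now $h=(2\pi)^{-1}\mathbf 1_{[-\pi,\pi]}$. For $u\in L^2(h)$, $j\in\Z$ and
$r>0$, let:
\[
a_j(u)=\int u(y)\e^{-ijy}h(y)\,dy,\qquad
\{u\}_{2,r}^2=\sum_{j\in\Z}|j|^{2r}|a_j(u)|^2,
\]
and $\norm{u}_{2,r}^2=\norm{u}_{L^2(h)}^2+\{u\}_{2,r}^2$. For $r>1/2$, set
$\cc_r^2=\sum_{j\neq0}|j|^{-2r}$ and, as in \cite{bddf}:
\[
\cf^S_r(L)=\big\{f\in\cg;\ g_f\text{ is even and }
\norm{g_f}_{2,r}\leq L/\cc_r\big\}.
\]
If $u$ is real and even, then $a_j(u)=a_{-j}(u)$ is real, and the Toeplitz
matrix $T_n(u)=(a_{p-q}(u))_{1\leq p,q\leq n}$ is real and symmetric.

The sample $X$ comes from a centered stationary Gaussian sequence with spectral
density $f=\e^g/(2\pi)$. In other words, its covariance matrix is
$\Sigma=T_n(\e^g)$. We take for $I_n$ the periodogram:
\[
I_n(y)=\frac1{2\pi n}\Big|\sum_{p=1}^nX_p\e^{ipy}\Big|^2,
\qquad y\in[-\pi,\pi].
\]

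\begin{theo}\label{theo:spectral}
Let $r>1/2$ and $K,L>0$. Suppose that $f\in\cf^S_r(L)$ and
$f_1,\ldots,f_N\in\cf^S_r(K)$. Then for every $x>0$, with probability greater
than $1-\e^{-x}$:
\[
\kl{f}{\hat f^S}-\kl{f}{f_{k^*}}
\leq\frac{\beta(\log(N)+x)}{n}+\frac{\alpha}{n},
\]
where:
\[
\beta=4\big(K\e^L+\e^{2L+K}\big)\quad\text{and}\quad
\alpha=\frac{2K}{\cc_r}\{\e^g\}_{2,1/2}\leq\frac{2KL\e^L}{\cc_r^2}\cdot
\]
\end{theo}

\begin{rem}
Theorem 3.10 of \cite{bddf} has a larger $\beta$ and the constant
$4KC(r,L)/\cc_r$ in place of $\alpha$. Here $C(r,L)$ is an upper bound for
$\norm{\e^u}_{2,r}$ on the ball $\norm{u}_{2,r}\leq L$. The function $g$ lies
in this ball since $\cc_r\geq1$, and
$\{\e^g\}_{2,1/2}\leq\norm{\e^g}_{2,r}$. So our $\alpha$ is at most half of
that constant, whichever $C(r,L)$ is chosen, and Theorem \ref{theo:spectral}
contains their result. We never need to know that $C(r,L)$ is finite.
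\end{rem}

\begin{proof}
Lemma \ref{lem:sobolev} gives $\norm{g}_\infty\leq L$ and
$\norm{g_k}_\infty\leq K$, as well as
$\{\e^g\}_{2,1/2}\leq\e^L\{g\}_{2,1/2}\leq L\e^L/\cc_r$. This proves the bound
on $\alpha$. Fix $k$. By \eqref{eq:form} below, the random variable
$Z=n\sca{\ell_k}{I_n}$ equals $X^TT_n(\ell_k)X$.

\smallskip
\noindent\emph{First step: Laplace transform of $Z$.}
This is the standard computation for Gaussian quadratic forms, as in
\cite{laurent}. The variable $Z$ has the law of $\sum_{i=1}^n\eta_i\xi_i^2$,
where the $\xi_i$ are independent standard Gaussian variables and the $\eta_i$
are the eigenvalues of $\Sigma^{1/2}T_n(\ell_k)\Sigma^{1/2}$. Multiplying a
matrix on both sides by $\Sigma^{1/2}$ multiplies its operator norm and its
Frobenius norm by at most $\norm{\Sigma}_{\rm op}$. So Lemma
\ref{lem:toeplitz} gives $\norm{\Sigma}_{\rm op}\leq\e^L$ and:
\[
\max_i|\eta_i|\leq2K\e^L,\qquad
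\sum_i\eta_i^2\leq n\e^{2L}\norm{\ell_k}_{L^2(h)}^2
\leq2n\e^{2L+K}\Delta_k .
\]
For the last inequality, we used $\min(f_k,f_{k^*})\geq\e^{-K}h$ and
$\varphi(|u|)\geq u^2/2$. For $|w|<1/2$, we have:
\[
\log\E\big[\e^{w(\xi_1^2-1)}\big]=-w-\frac12\log(1-2w)
=\sum_{p\geq2}\frac{(2w)^p}{2p}\leq\frac{w^2}{1-2|w|}\cdot
\]
Taking $w=\eta_i/\beta$ and summing over $i$, we get:
\begin{equation}\label{eq:var}
\log\E\big[\e^{(Z-\E Z)/\beta}\big]
\leq\frac{\sum_i\eta_i^2}{\beta(\beta-4K\e^L)}\leq\frac{n\Delta_k}{2\beta}\cdot
\end{equation}

\smallskip
\noindent\emph{Second step: Bias.}
Since $\E[X_pX_q]=a_{p-q}(\e^g)$, we have
$\E Z=\sum_{|j|<n}(n-|j|)\,a_j(\ell_k)a_j(\e^g)$. Parseval's identity gives
$\sca{\ell_k}{f}=\sum_{j\in\Z}a_j(\ell_k)a_j(\e^g)$. As
$\{\ell_k\}_{2,1/2}\leq2K/\cc_r$, the Cauchy-Schwarz inequality yields:
\begin{equation}\label{eq:bias}
\big|\E Z-n\sca{\ell_k}{f}\big|
\leq\sum_{j\in\Z}|j|\,|a_j(\ell_k)|\,|a_j(\e^g)|
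\leq\{\ell_k\}_{2,1/2}\{\e^g\}_{2,1/2}\leq\alpha .
\end{equation}

\smallskip
\noindent\emph{Third step: Conclusion.}
By \eqref{eq:bias}, we have $nV_k\leq Z-\E Z-n\Delta_k/2+\alpha$. Thus
\eqref{eq:var} implies \eqref{eq:laplace}, and Proposition \ref{prop:gen}
applies.
\end{proof}

\section{Appendix}

In this section $h=(2\pi)^{-1}\mathbf 1_{[-\pi,\pi]}$.

\subsection{Norms of Toeplitz matrices}

\begin{lem}\label{lem:toeplitz}
Let $u$ be real, even and bounded. For $z\in\R^n$, we have:
\begin{equation}\label{eq:form}
z^TT_n(u)z=\int u(y)\Big|\sum_{p=1}^nz_p\e^{ipy}\Big|^2h(y)\,dy .
\end{equation}
The operator norm of $T_n(u)$ is at most $\norm{u}_\infty$, and its Frobenius
norm is at most $\sqrt n\,\norm{u}_{L^2(h)}$.
\end{lem}

\begin{proof}
Expanding the square gives \eqref{eq:form}. Hence
$|z^TT_n(u)z|\leq\norm{u}_\infty\sum_pz_p^2$. By Bessel's inequality, each row
of $T_n(u)$ has Euclidean norm at most $\norm{u}_{L^2(h)}$.
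\end{proof}

\subsection{Two inequalities for Sobolev norms}

\begin{lem}\label{lem:sobolev}
Let $u\in L^2(h)$ be real. For $r>1/2$, we have
$\norm{u}_\infty\leq\cc_r\norm{u}_{2,r}$. If $u\leq L$, then
$\{\e^u\}_{2,1/2}\leq\e^L\{u\}_{2,1/2}$.
\end{lem}

\begin{proof}
We have $\sum_{j\in\Z}(1+|j|^{2r})^{-1}\leq\cc_r^2$, because the indices
$|j|\leq1$ contribute $2$ to each side and the others can be compared term by
term. The Cauchy-Schwarz inequality then gives
$\norm{u}_\infty\leq\sum_j|a_j(u)|\leq\cc_r\norm{u}_{2,r}$.

Extend $u$ periodically. Parseval's identity gives the following form of
Douglas' formula \cite{douglas}:
\[
\int_0^\infty\norm{u(\cdot+s)-u}^2_{L^2(h)}\,\frac{ds}{s^2}
=\sum_{j\in\Z}|a_j(u)|^2\int_0^\infty|\e^{ijs}-1|^2\,\frac{ds}{s^2}
=\pi\{u\}_{2,1/2}^2 .
\]
Apply it to $u$ and to $\e^u$, and use that the exponential is
$\e^L$-Lipschitz on $(-\infty,L]$. (The same Lipschitz argument is used in
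\cite{bddf} for the indices $r\in(1/2,1)$.)
\end{proof}

\end{document}
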